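\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{tabularx}

\newcommand{\dd}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\TU}{T_{\rm U}}
\newcommand{\reg}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Vacuum entanglement on finite causal horizons:\\
the Clausius relation and the Einstein equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
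\maketitle

\begin{abstract}
Along any finite caustic-free segment of a null generator in a globally
hyperbolic spacetime, the modes of large transverse momentum of a
Klein--Gordon field approach a limit state that is the same for all
Hadamard states. Each mode is exactly thermal at temperature
\(\kappa/2\pi\) for a boost that we compute. All modes are thermal for
the affine boost if and only if the shear and the tidal tensor vanish.
No Killing field, equilibrium cut, or gravitational field equation is
assumed.

In the limit state every mode obeys an exact Clausius identity whose
remainder is an Araki relative entropy. With a Pauli--Villars
regulator, the mode entropies sum to the Hollands--Wald--Zhang (HWZ)
functional \(\eta\int(1-V\theta)\dd A\). In four dimensions the
relative entropies sum to \(\eta\int V(\sigma^2+\theta^2)\dd V\dd A\),
for arbitrary expansion and shear. The shear term is the HWZ
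canonical-energy flux at finite amplitude, divided by the temperature.
The entropy, temperature, and entropy production that enter the
equation-of-state argument as assumptions are therefore computed. The
Einstein equation with \(G=1/(4\eta)\) is equivalent to the one
remaining hypothesis, that the heat is supplied by conserved matter.

At a fixed number of modes per reference cell, maximizing the
entanglement entropy gives exactly Tung's generator-relative functional
\(\eta\int(1+\ln J-V\theta)\dd A_0\), and its focusing term is a sum of
relative entropies. All entropies are evaluated in the limit state,
which describes the leading order in the ultraviolet cutoff.
\end{abstract}

\section{Introduction}

In Jacobson's argument the Einstein equation is the condition under
which
\begin{equation}
 \delta Q=\TU\,\delta S
 \label{eq:Clausius}
\end{equation}
can hold on every local Rindler horizon \cite{Jacobson}. Tung
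\cite{Tung} has recast the argument in terms of the dynamical entropy of
Hollands, Wald, and Zhang \cite{HWZ,VisserYan}, and has completed it at
finite amplitude by a second functional. The two functionals are
\begin{equation}
 S_{\rm loc}=\frac1{4G}\int(1-V\theta)\,\dd A,
 \qquad
 S_{\rm L}=\frac1{4G}\int(1+\ln J-V\theta)\,\dd A_0 ,
 \label{eq:Tung}
\end{equation}
where \(V\) is an affine parameter, \(\theta\) is the expansion, and
\(\dd A=J\dd A_0\). Tung's equation of state has six inputs, listed in
Table~\ref{tab:inputs}. They include the entropy formula, the Unruh
temperature, and the existence of equilibrium cuts.

That work leaves two problems open. The first is thermality. A finite
curved patch has no boost symmetry, and the temperature is assigned to
it by assumption. The second is the meaning of the entropy away from
equilibrium. The balance laws for \eqref{eq:Tung} are geometric
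identities. No quantum state is shown to have these entropies, and the
positive optical terms are not shown to be entropy production. We solve
both problems for the high-momentum modes of a free scalar field.

Other exact finite-amplitude laws are classical. Ciambelli, Freidel,
and Leigh use a dressing time \cite{CFL}, and Shajiee, Sheikh-Jabbari,
and Taghiloo use surface charges \cite{SST}. Koivisto obtains a
monotone entropy and a Clausius relation by maximizing the area of an
earlier cut \cite{Koivisto}. These works start from Einstein gravity
and take the entropy from a gravitational charge.

On the quantum side, Dorau and Much identify the matter heat with the
relative entropy of a coherent state \cite{DorauMuch}; see also
\cite{MohanThorlacius,Basso}. They approximate the patch by a
bifurcate Killing horizon and assume the entropy--area relation. They
name the curvature corrections to the modular data as an open problem.
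Thermality is known on Killing horizons \cite{KayWald} and in scaling
limits that contract the affine direction \cite{MP,KPV}. The shear
square has been read as entropy production \cite{EGJ,ChircoLiberati},
and its coefficient has been related to entanglement by linear response
about Rindler space \cite{CEL}. Canonical energy is known to be a
relative entropy at second order about stationary backgrounds
\cite{LVR,HollandsIshibashi}. Our results hold at finite affine length
and finite amplitude, with no stationary background.

We use several established tools: Penrose's plane-wave limit
\cite{Penrose}, the plane-wave vacuum \cite{Gibbons}, and their
combination in the study of high-frequency propagation
\cite{HollowoodShore}; the reduction of horizon fields to chiral
currents \cite{WallGSL}; and the relative-entropy formula of Hollands
and Panebianco \cite{Hollands,Panebianco}. The response of the vacuum
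stress tensor to curvature is Sakharov's induced gravity
\cite{Sakharov}. The induced value of \(1/(4G)\) is known to equal the
entanglement entropy density of a stationary horizon
\cite{SusskindUglum,JacobsonInduced,CallanWilczek,DLM}. The proposal
that this entanglement underlies \eqref{eq:Clausius} is Jacobson's
\cite{Jacobson,JacobsonVacuum}.

The argument proceeds in the following order.
\begin{enumerate}
 \item Theorem~\ref{thm:limit} finds the state of the high-momentum
 modes along a finite generator segment.
 \item Theorem~\ref{thm:thermal} finds its exact thermal flow, and
 Proposition~\ref{prop:affine} decides when the affine boost can be
 used in its place.
 \item Theorems~\ref{thm:mode} and \ref{thm:main} compute the entropy,
 the heat, and the entropy production, first for one mode and then for
 the regulated field. Theorem~\ref{thm:main} is the principal result.
 \item Theorem~\ref{thm:Einstein} obtains the Einstein equation.
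 \item Theorem~\ref{thm:SL} obtains \(S_{\rm L}\) from the same modes.
\end{enumerate}

We state the scope at the outset. ``Entropy'' means vacuum-subtracted
von Neumann entropy, defined through the relative entropy as in
\cite{Casini}. It is computed mode by mode in the limit state and then
summed with a regulator. We do not prove that a cutoff entropy of the
unscaled theory converges to this sum. The number \(\eta\) depends on
the regulator, so Newton's constant is not predicted.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}lX@{}}
\hline
Input of Ref.~\cite{Tung} & Status here\\
\hline
(a) cut-local entropy \(S_{\rm loc}\) &
computed (Theorem~\ref{thm:main})\\
(b) Unruh temperature &
derived on finite segments (Theorems~\ref{thm:limit} and
\ref{thm:thermal})\\
(c) Clausius balance &
proved with the vacuum heat; assumed only in that matter supplies this
heat\\
(d) \(\nabla^aT_{ab}=0\) & retained\\
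(e) equilibrium cuts & not needed\\
(f) origin at an equilibrium cut & not needed; any cut may be used\\
entropy postulate for \(S_{\rm L}\) &
replaced by a computation at fixed mode number
(Theorem~\ref{thm:SL})\\
\hline
\end{tabularx}
\caption{The inputs of the conditional equation of state. The new data
are a scalar field in a Hadamard state and an ultraviolet regulator.}
\label{tab:inputs}
\end{table}

Spacetime is connected and globally hyperbolic, with dimension
\(n+2\geq4\) and signature \((-,+,\dots,+)\). We put
\(c=\hbar=k_{\rm B}=1\) and \(\TU=\kappa/2\pi\), with \(\kappa>0\). A
prime denotes \(\dd/\dd V\).

\section{Null geometry near a generator}

Let \(\cH\) be a smooth null hypersurface with future-directed affine
tangent \(k=\partial_V\) and cuts \(C_V\). The cut \(C_0\) is
arbitrary. Fix a generator segment \(\Gamma\), parametrized by a
compact interval \(I\) whose interior contains \([0,L]\). Choose
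comoving transverse coordinates \(x^A\) that vanish on \(\Gamma\) and
are orthonormal at \(\Gamma\cap C_0\). Let \(q_{AB}(V)\) be the induced
metric along \(\Gamma\), and put
\[
 J=\sqrt{\det q},\qquad
 B^A{}_B=\tfrac12q^{AC}q'_{CB}
 =\sigma^A{}_B+\frac\theta n\delta^A_B .
\]
Thus \(\dd A=J\dd A_0\) and \(\tr B^2=\sigma^2+\theta^2/n\). The
optical equations are
\begin{equation}
 J'=\theta J,\qquad (q^{AB})'=-2B^{AB},\qquad
 (B^A{}_B)'=-(B^2)^A{}_B-\cR^A{}_B .
 \label{eq:optical}
\end{equation}
Here \(\cR_{AB}=R_{AkBk}\) is the tidal tensor, whose trace is
\(R_{kk}\). The trace of the last equation is Raychaudhuri's equation,
\begin{equation}
 \theta'=-\tr B^2-R_{kk}.
 \label{eq:Ray}
\end{equation}

\subsection{The plane-wave limit}

Embed \(\cH\) as the level set \(U=0\) of a null foliation, with \(U\)
increasing to the future. Since \(\Gamma\) has no caustic, a
neighborhood of it carries coordinates \(X=(U,V,x)\) in which
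\cite{Penrose}
\[
 g=-2\,\dd U\dd V+a\,\dd U^2+2a_A\,\dd U\dd x^A
   +q_{AB}(U,V,x)\,\dd x^A\dd x^B .
\]
Set \(U=\epsilon^2u\) and \(x=\epsilon y\). The metric
\(g_\epsilon=\epsilon^{-2}g\) is smooth in \((\epsilon,u,V,y)\), and at
\(\epsilon=0\) it is
\begin{equation}
 g_0=-2\,\dd u\dd V+q_{AB}(V)\,\dd y^A\dd y^B .
 \label{eq:planewave}
\end{equation}
The affine parameter is not rescaled. The limit therefore keeps the
length of \(\Gamma\) and the full functions \(\theta\), \(\sigma\), and
\(\cR\) along it.

\section{The universal state on a finite segment}

Let \(\phi\) be a real, minimally coupled Klein--Gordon field of mass
\(m_\phi\). Let \(\omega\) be a Hadamard state, with cyclic vector
\(\Omega\). We assume that its correlation functions are distributions,
but not that it is Gaussian. The wavefront set of a Hadamard two-point
function contains only one time orientation of covectors in each slot
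\cite{Radzikowski}. Hence, for every smooth \(\beta\) of compact
support in the chart,
\begin{equation}
 \bigl\|\phi\bigl(\beta e^{i\zeta\cdot X}\bigr)\Omega\bigr\|
 =O(|\zeta|^{-\infty})
 \quad\text{for \(\zeta\) in a conic neighborhood of \(\dd U\).}
 \label{eq:Hadamard}
\end{equation}
We use no other part of the Hadamard condition.

Let \(\cT_+\) be the space of Schwartz functions \(f(u,V,y)\) that have
compact \(V\)-support in the interior of \(I\) and are superpositions of
\(e^{i\nu u}\) with \(\nu\) in a compact subset of \((0,\infty)\). Put
\(\cT_-=\overline{\cT_+}\) and \(\cT=\cT_+\oplus\cT_-\). Take a cutoff
\(\beta(U,x)\) equal to one near \(\Gamma\), and define
\begin{equation}
 \phi_\epsilon(f):=\epsilon^{-n/2-2}\,
 \phi\bigl(\beta(U,x)\,f(U/\epsilon^2,V,x/\epsilon)\bigr).
 \label{eq:scaledfield}
\end{equation}
This is the canonically normalized field of the metric \(g_\epsilon\).
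It probes transverse momenta of order \(1/\epsilon\). Because \(f\) is
a Schwartz function, a change of \(\beta\) alters every correlation
function by \(O(\epsilon^\infty)\).

For a constant covector \(p_A\neq0\) and a mass \(m\geq0\), define
\begin{equation}
 |p|^2=q^{AB}(V)p_Ap_B,\qquad M^2=|p|^2+m^2,\qquad
 \lambda(V)=\int_0^VM^2\,\dd\tilde V .
 \label{eq:lambda}
\end{equation}
We call \(\lambda\) the optical time of the mode. Nonzero \(m\) will be
needed only for regulators.

\begin{theorem}[Plane-wave limit of Hadamard states]
\label{thm:limit}
For every Hadamard state and all \(f_1,\dots,f_r\in\cT\), the
correlation function
\(\omega(\phi_\epsilon(f_1)\cdots\phi_\epsilon(f_r))\) converges as
\(\epsilon\to0\). The limit is given by Wick's rule, with vanishing
one-point function and two-point function
\begin{equation}
 W=\frac1{\sqrt{J_1J_2}}\int\!\frac{\dd^np}{(2\pi)^n}\,
 e^{ip\cdot\Delta y}\,w(\Delta u,\Delta\lambda),
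 \qquad
 w=\int_0^\infty\!\frac{\dd\nu}{4\pi\nu}\,
 e^{-i\nu\Delta u-i\Delta\lambda/(2\nu)} .
 \label{eq:W}
\end{equation}
Here \(m=0\), \(\Delta\) denotes the value at the first point minus the
value at the second, and the smearing uses the volume element of
\(g_0\).
\end{theorem}

\begin{proof}
\emph{Annihilators.} Let \(f\in\cT_+\), with Fourier transform
\(\tilde f(\nu,\varpi,p)\) in \((u,V,y)\). Multiply \(\beta\) by a
cutoff in \(V\) that equals one on the support of \(f\). Then
\[
 \phi_\epsilon(f)\Omega=\epsilon^{-n/2-2}\!\int\!\tilde f\;
 \phi\bigl(\beta e^{i\zeta\cdot X}\bigr)\Omega\;
 \dd\nu\,\dd\varpi\,\dd^np,
 \qquad
 \zeta=\frac\nu{\epsilon^2}\dd U+\varpi\,\dd V+\frac{p_A}\epsilon\dd x^A .
\]
Where \(|\varpi|+|p|\leq\epsilon^{-1/2}\), the covector \(\zeta\) has
size \(\epsilon^{-2}\) and its direction tends to that of \(\dd U\), so
\eqref{eq:Hadamard} applies. Elsewhere the norm of the vector grows at
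most polynomially in \(\zeta\), while \(\tilde f\) decays rapidly.
Therefore
\begin{equation}
 \|\phi_\epsilon(f)\Omega\|=O(\epsilon^\infty),\qquad f\in\cT_+ .
 \label{eq:annihilator}
\end{equation}

\emph{Commutators.} Let \(G^{\rm ret}_\epsilon\) and
\(G^{\rm adv}_\epsilon\) be the Green operators of
\(P_\epsilon=\Box_{g_\epsilon}-\epsilon^2m_\phi^2\). For
\(f,h\in\cT\),
\[
 [\phi_\epsilon(f),\phi_\epsilon(h)]
 =i\int\beta f\,(G^{\rm ret}_\epsilon-G^{\rm adv}_\epsilon)(\beta h)\,
 \dd{\rm vol}_{g_\epsilon}.
\]
Taylor's theorem gives
\(P_\epsilon=\sum_{j\leq N}\epsilon^jP_j+O(\epsilon^{N+1})\). The
coefficients of \(P_j\) are polynomials in \((u,y)\), smooth in \(V\).
On the support of \(\beta\), the coefficients of the remainder and their
derivatives are bounded by \(\epsilon^{N+1}\) times polynomials in
\((u,y)\). The leading operator is
\[
 P_0=J^{-1/2}\bigl(-2\partial_u\partial_V
      +q^{AB}\partial_A\partial_B\bigr)J^{1/2}.
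\]
On the Fourier component \(e^{-i\nu u+ip\cdot y}\), the solution of
\(P_0\psi=h\) that vanishes for early \(V\) is
\begin{equation}
 \hat\psi(V)=\frac{J(V)^{-1/2}}{2i\nu}\int^V
 e^{-i[\lambda(V)-\lambda(\tilde V)]/(2\nu)}
 J(\tilde V)^{1/2}\hat h(\tilde V)\,\dd\tilde V .
 \label{eq:retarded}
\end{equation}
Denote this solution by \(P_0^{-1}h\). Since \(\nu\) stays away from
zero, \(P_0^{-1}\) preserves Schwartz decay in \((u,y)\), the support in
\(\nu\), and vanishing for early \(V\). So does each \(P_j\). We may
therefore define
\[
 \psi_0=P_0^{-1}h,\qquad
 \psi_j=-P_0^{-1}\sum_{l=1}^jP_l\psi_{j-l},\qquad
 \psi=\sum_{j\leq N}\epsilon^j\psi_j .
\]
Let \(\varrho(V)\) equal one until after the supports of \(f\) and
\(h\), and vanish near the upper end of \(I\). Then
\[
 P_\epsilon(\varrho\beta\psi)
 =\beta h+E_\epsilon+[P_\epsilon,\varrho](\beta\psi),
\]
where \(E_\epsilon=O(\epsilon^{N+1})\) with all derivatives. The terms
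containing derivatives of \(\beta\) are included in \(E_\epsilon\),
since they are supported where \(\psi=O(\epsilon^\infty)\).

Apply \(G^{\rm ret}_\epsilon\) and pair with \(\beta f\). The function
\(\varrho\beta\psi\) has compact support, so the left side gives
\(\int\beta^2f\psi\,\dd{\rm vol}_{g_\epsilon}\). This tends to
\(\int f\psi_0\,\dd{\rm vol}_{g_0}\). In the unscaled coordinates the
Green operator is a distribution of finite order on a fixed compact set.
Hence \(E_\epsilon\) contributes \(O(\epsilon^{N+1-N_0})\), with \(N_0\)
independent of \(N\), and we take \(N>N_0\).

The last term contributes nothing once \(\beta\) has small enough
support. It is supported near a part of \(\Gamma\) strictly later than
the support of \(f\). If its causal future met the support of
\(\beta f\) for arbitrarily small cutoffs, closedness of the causal
relation would produce a closed causal curve.

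The advanced operator is treated in the same way. By
\eqref{eq:retarded}, the commutator converges to the kernel
\eqref{eq:W} with the \(\nu\) integral extended over the whole line.

\emph{Wick's rule.} Split each \(f_j\) into its parts in \(\cT_\pm\),
and commute the \(\cT_+\) factors to the right. The commutators are
numbers and converge. Every nonempty ordered monomial either ends with
a \(\cT_+\) factor or begins with a \(\cT_-\) factor. Its expectation
is \(O(\epsilon^\infty)\) by the Cauchy--Schwarz inequality and
\eqref{eq:annihilator}, because the other factors grow at most
polynomially in \(1/\epsilon\). Only complete contractions survive.
Each contraction is a commutator with a \(\cT_+\) function in the first
slot, which selects \(\nu>0\) and gives \eqref{eq:W}.
\end{proof}

The state \eqref{eq:W} is the vacuum of the plane wave \cite{Gibbons}.
The functions in \(\cT\) produce all smooth one-particle wave functions
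of compact support in \(\nu>0\) and \(p\), so they determine its Fock
representation. From now on we work in this representation.

\section{Exact thermality}
\label{sec:thermal}

Put \(\chi=J^{1/2}\phi\). By \eqref{eq:W}, the transverse Fourier
components of \(\chi\) are independent. To count them, make \(y\)
periodic and let the periods grow. Each pair \(\pm p\) gives two real
fields. There is thus one real field \(\chi(u,V)\) per label, with
two-point function \(w\), and there are \(\dd^np/(2\pi)^n\) labels per
unit area of \(C_0\). A field of mass \(m\) in the vacuum of
\eqref{eq:planewave} has the same description, with the optical time
\eqref{eq:lambda}.

On the horizon \(u=0\), the current \(j=\partial_V\chi\) has the
two-point function
\begin{equation}
 \langle j(V_1)j(V_2)\rangle
 =-\frac1{4\pi}\frac{\lambda'_1\lambda'_2}{(\Delta\lambda-i0)^2}.
 \label{eq:current}
\end{equation}
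This follows by differentiating \(w\) and integrating over
\(1/(2\nu)\). We write \(\omega_\lambda\) for this state of the
current.

\begin{theorem}[Finite-segment Unruh effect]
\label{thm:thermal}
On the wedge \(u<0\), \(0<V<L\), the correlation functions of each mode
are those of a Kubo--Martin--Schwinger (KMS) state at temperature
\(\TU=\kappa/2\pi\) for the flow
\begin{equation}
 \xi_p=\kappa\Bigl(\frac\lambda{\lambda'}\,\partial_V
        -u\,\partial_u\Bigr).
 \label{eq:flow}
\end{equation}
On the horizon, in the flow time \(\tau=\kappa^{-1}\ln\lambda\),
\begin{equation}
 \langle\partial_\tau\chi\,\partial_\tau\chi\rangle
 =-\frac{\kappa^2}{16\pi\sinh^2[\kappa(\Delta\tau-i0)/2]} .
 \label{eq:Planck}
\end{equation}
\end{theorem}

\begin{proof}
The function \(w\) is the vacuum two-point function of a field of unit
mass in the flat metric \(-2\,\dd u\dd\lambda\). The map
\((u,V)\mapsto(u,\lambda)\) embeds our wedge in the Rindler wedge
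\(u<0<\lambda\). It carries \(\xi_p\) to the boost
\(\kappa(\lambda\partial_\lambda-u\partial_u)\). The vacuum on that
wedge is KMS at temperature \(\kappa/2\pi\) for this boost \cite{BW}.
Substituting \(\lambda=e^{\kappa\tau}\) into \eqref{eq:current} gives
\eqref{eq:Planck}.
\end{proof}

The usual argument uses instead the affine boost \(\kappa V\partial_V\).
Its thermal state is the affine vacuum \(\omega_{\rm aff}\), given by
\eqref{eq:current} with \(\lambda=V\). The difference of the two
correlators is smooth. Its value on the diagonal is the energy flux of
the mode,
\begin{equation}
 t=-\frac1{24\pi}\left[\Bigl(\frac{\lambda''}{\lambda'}\Bigr)'
     -\frac12\Bigl(\frac{\lambda''}{\lambda'}\Bigr)^2\right]
  =\frac{b'+b^2}{12\pi},
 \qquad
 b:=-\frac{\lambda''}{2\lambda'}=\frac{B(p,p)}{M^2}.
 \label{eq:t}
\end{equation}
The bracket is the Schwarzian derivative of \(\lambda\). For \(m=0\)
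put \(e=p/|p|\). Equations \eqref{eq:optical} give
\(b'=-\cR(e,e)-3|Be|^2+2b^2\), and hence
\begin{equation}
 12\pi t=-\cR(e,e)-3\bigl[\,|\sigma e|^2-\sigma(e,e)^2\bigr].
 \label{eq:tmassless}
\end{equation}

\begin{proposition}[Criterion for affine thermality]
\label{prop:affine}
The currents of all massless modes are thermal for the affine boost on
\((0,L)\) if and only if \(\sigma_{AB}=0\) and \(\cR_{AB}=0\) there.
\end{proposition}

\begin{proof}
A thermal state is invariant under its flow, so \(V^2t(V)\) is constant.
Since \(t\) is bounded at \(V=0\), it vanishes. By
\eqref{eq:tmassless} this gives the polynomial identity
\[
 3\,\sigma(p,p)^2=|p|^2\bigl[\cR(p,p)+3|\sigma p|^2\bigr].
\]
Thus \(\sigma(p,p)\) vanishes on the complex cone \(|p|^2=0\), and
\(\sigma_{AB}\) is a multiple of \(q_{AB}\). Being traceless, it is
zero. The identity then gives \(\cR=0\). Conversely, \(t=0\) makes
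\(\lambda\) a M\"obius function of \(V\), and \eqref{eq:current} reduces
to the affine vacuum.
\end{proof}

\begin{remark}
If \(B=0\) at \(V=0\), the massless flow has
\(\lambda/\lambda'=V-\frac23\cR(e,e)V^3+O(V^4)\). It agrees with the
approximate boost of Ref.~\cite{Tung} up to cubic terms. The affine
Unruh law is nevertheless never exact on a finite segment with
\(R_{kk}\neq0\). The discrepancy \(t\) is the heat flux that appears in
the next section.
\end{remark}

\section{An off-shell Clausius identity for one mode}

Entropy belongs to the whole future of a cut, while only the geometry up
to \(C_L\) is given. A \emph{stationary continuation} at \(L\) is a
smooth metric \(q_{AB}(V)\) that agrees with the given one for
\(V\leq L\) and is constant for large \(V\). Its optical time is
eventually linear. An affine change of \(\lambda\) does not alter
\eqref{eq:current}, and the values of \(\lambda\) at \(V<0\) do not
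affect the state on \((0,\infty)\). We may therefore take \(\lambda\)
to be a diffeomorphism of the line that equals the identity outside a
compact set.

For such a diffeomorphism, the Araki relative entropy of
\(\omega_\lambda\) with respect to \(\omega_{\rm aff}\) on
\((a,\infty)\) is
\begin{equation}
 S_{\rm rel}(a)=\frac1{24}\int_a^\infty(V-a)
 \Bigl(\frac{\lambda''}{\lambda'}\Bigr)^2\dd V .
 \label{eq:HP}
\end{equation}
This is the theorem of Hollands \cite{Hollands} and Panebianco
\cite{Panebianco} at central charge one. It is stated there for the
algebra generated by the stress tensor, but it holds equally for the
current algebra. Indeed, the smaller algebra is invariant under the
vacuum modular group, so it is the range of a vacuum-preserving
conditional expectation \cite{Takesaki}. That expectation also
preserves \(\omega_\lambda\), whose vector lies in the vacuum Virasoro
module. Monotonicity in both directions makes the two relative
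entropies equal.

\begin{definition}[Entropy and entropy production]
The entropy of a mode to the future of the cut \(V=a\) is
\begin{equation}
 S(a):=2\pi\int_a^\infty(V-a)\,t\,\dd V-S_{\rm rel}(a).
 \label{eq:entropydef}
\end{equation}
The entropy production \(D(L)\) is the infimum of \(S_{\rm rel}(0)\)
over all stationary continuations at \(L\).
\end{definition}

The first term of \eqref{eq:entropydef} is the modular energy. For
density matrices, \(S(a)\) would be the von Neumann entropy minus that
of \(\omega_{\rm aff}\) \cite{Casini}. The quantity \(D(L)\) is the
least distinguishability from equilibrium compatible with the geometry
up to \(C_L\). It is nonnegative and nondecreasing in \(L\) by its
definition, since a later cut admits fewer continuations. Minimization
over an unobserved future has been used for the energy in
\cite{WallAnt,BCS}.

Fix a scale \(\mu\), and put
\begin{equation}
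 s(V):=-\frac1{12}\ln\frac{M^2}{\mu^2}.
 \label{eq:s}
\end{equation}

\begin{theorem}[Clausius identity for one mode]
\label{thm:mode}
For every stationary continuation and all \(a_1,a_2\in[0,L]\), one has
\(S(a_2)-S(a_1)=s(a_2)-s(a_1)\). Moreover,
\begin{equation}
 D(L)=\frac16\int_0^LVb^2\,\dd V,
 \label{eq:D}
\end{equation}
and
\begin{equation}
 \bigl[s-Vs'\bigr]_0^L
 =-\frac1{\TU}\int_0^L\kappa V\,t\,\dd V+D(L).
 \label{eq:modeClausius}
\end{equation}
\end{theorem}

\begin{proof}
We have \(s'=b/6\). Equations \eqref{eq:t} and \eqref{eq:HP} become
\begin{equation}
 2\pi t=s''+\frac{b^2}6,\qquad
 S_{\rm rel}(a)=\frac16\int_a^\infty(V-a)\,b^2\,\dd V .
 \label{eq:ts}
\end{equation}
Hence \(S(a)=\int_a^\infty(V-a)s''\dd V=s(a)-s(\infty)\), which proves
the first claim.

The integrand of \(S_{\rm rel}(0)\) is nonnegative, so the right side of
\eqref{eq:D} is a lower bound. To approach it, use the continuation
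\(q_{AB}(\vartheta(V))\). Here \(\vartheta(V)=V\) for \(V\leq L\),
\(0\leq\vartheta'\leq1\), and \(\vartheta\) is constant after
\(L+\delta\). Then \(b\) stays bounded, and the additional integral is
\(O(\delta)\). Finally, \((s-Vs')'=-Vs''\), and integration of
\eqref{eq:ts} gives \eqref{eq:modeClausius}.
\end{proof}

\begin{remark}[Origin of the dynamical correction]
For the continuations just used, \eqref{eq:ts} gives
\(2\pi\int_L^\infty Vt\,\dd V=-Ls'(L)+O(\delta)\). Equation
\eqref{eq:modeClausius} is thus the definition \eqref{eq:entropydef} at
\(a=0\), in the limit \(\delta\to0\). The correction \(-Vs'\) is the
boost energy that crosses the horizon while it is brought to rest,
divided by \(\TU\). The relations between \(s\), \(\lambda'\), and
\(t\) are familiar in two dimensions \cite{HLW,WallConformal}. The new
information is the optical time that Theorem~\ref{thm:limit} assigns to
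each mode.
\end{remark}

\section{Exact finite-amplitude balance}
\label{sec:balance}

\subsection{The regulated mode sum}

A Pauli--Villars regulator is a finite list of weights \(c_i\) and
masses \(m_i\). The physical field has \(c_0=1\) and \(m_0=0\). The
auxiliary fields are in the vacuum of \eqref{eq:planewave}, and
\(\sum_ic_im_i^{2l}=0\) for all integers \(0\leq l\leq n/2\). Define
\begin{equation}
 F(\alpha)=\sum_ic_ie^{-\alpha m_i^2},\qquad
 \eta=\frac1{12}\int_0^\infty\frac{\dd\alpha}\alpha\,
       \frac{F(\alpha)}{(4\pi\alpha)^{n/2}} .
 \label{eq:eta}
\end{equation}
The moment conditions make the integral absolutely convergent. We
require \(\eta>0\). In four dimensions, for example,
\(F=(1-e^{-\alpha\mu^2})^2\) gives \(\eta=\mu^2\ln2/(24\pi)\). The
product of \(\eta\) and an area is unchanged by the scaling
\eqref{eq:scaledfield}. The formulas below can therefore be read with
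physical masses and physical areas.

For a mode quantity \(Y\), write
\[
 \reg Y:=\int\frac{\dd^np}{(2\pi)^n}\sum_ic_i\,Y(p,m_i).
\]
Let \(\cH_L\) be the part \(0\leq V\leq L\) of a compact caustic-free
bundle of generators. Its entropy and entropy production are
\begin{equation}
 S_{\rm dyn}[C_V]:=\int\reg{s-Vs'}\,\dd A_0,\qquad
 \cD:=\int\reg{D(L)}\,\dd A_0 .
 \label{eq:SD}
\end{equation}
Let \(T^{\rm vac}_{kk}\) be the regulated expectation of
\((\partial_V\phi)^2\), defined by splitting points along the generator.
Put
\begin{equation}
 Q_{\rm vac}:=\int_{\cH_L}\kappa V\,T^{\rm vac}_{kk}\,\dd V\dd A,
 \qquad
 \cW:=\int_{\cH_L}\kappa V\reg t\,\dd V\dd A_0-Q_{\rm vac}.
 \label{eq:QW}
\end{equation}
The heat \(Q_{\rm vac}\) uses the physical area measure. The term
\(\cW\) is present because the canonical field \(\chi=J^{1/2}\phi\) is
rescaled by the expansion. We call it the expansion work.

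\begin{theorem}[Finite-amplitude Clausius relation]
\label{thm:main}
For every such bundle and regulator, with no field equation assumed,
\begin{equation}
 \Delta S_{\rm dyn}=-\frac{Q_{\rm vac}+\cW}{\TU}+\cD ,
 \label{eq:balance}
\end{equation}
where \(\Delta S_{\rm dyn}=S_{\rm dyn}[C_L]-S_{\rm dyn}[C_0]\). The
separate terms are given by
\begin{align}
 S_{\rm dyn}[C_V]&=\eta\int_{C_V}(1-V\theta)\,\dd A,
 \label{eq:Sresult}\\
 \cD&=\eta\int_{\cH_L}V
 \Bigl[\sigma^2+\Bigl(\frac1n+\frac12\Bigr)\theta^2\Bigr]\dd V\dd A
 \;\geq0,
 \label{eq:Dresult}\\
 T^{\rm vac}_{kk}&=-\frac\eta{2\pi}R_{kk},
 \qquad
 \frac\cW{\TU}=\frac{3\eta}2\int_{\cH_L}V\theta^2\,\dd V\dd A .
 \label{eq:Tresult}
\end{align}
\end{theorem}

\begin{proof}
Since \(\sum_ic_i=0\), Frullani's integral and the Laplace transform
give
\[
 \sum_ic_i\,s=\frac1{12}\int_0^\infty\frac{\dd\alpha}\alpha
   F(\alpha)e^{-\alpha|p|^2},
 \qquad
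 \sum_i\frac{c_i}{M_i^4}=\int_0^\infty\dd\alpha\,
   \alpha F(\alpha)e^{-\alpha|p|^2}.
\]
The Gaussian integrals we need are
\[
 \int\!\frac{\dd^np}{(2\pi)^n}e^{-\alpha|p|^2}
   =\frac J{(4\pi\alpha)^{n/2}},
 \qquad
 \int\!\frac{\dd^np}{(2\pi)^n}B(p,p)^2e^{-\alpha|p|^2}
   =\frac J{(4\pi\alpha)^{n/2}}\,
    \frac{\theta^2+2\tr B^2}{4\alpha^2}.
\]
In both cases the remaining integral over \(\alpha\) is \eqref{eq:eta}.
Therefore
\begin{equation}
 \reg s=\eta J,\qquad
 \tfrac16\reg{b^2}=\eta J\bigl(\tr B^2+\tfrac12\theta^2\bigr).
 \label{eq:sums}
\end{equation}
Each \(V\)-derivative of \(e^{-\alpha|p|^2}\) is bounded by a polynomial
in \(\alpha|p|^2\) times the same Gaussian. The absolute convergence of
\eqref{eq:eta} thus justifies exchanging the integrals with each other
and with derivatives in \(V\). Equations \eqref{eq:Sresult} and
\eqref{eq:Dresult} follow from \eqref{eq:sums} and \eqref{eq:D}.
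Summing \eqref{eq:modeClausius} gives \eqref{eq:balance}.

It remains to compute the flux. By \eqref{eq:ts}, \eqref{eq:sums}, and
\eqref{eq:Ray},
\begin{equation}
 2\pi\reg t
 =\eta J\bigl(\theta'+\theta^2+\tr B^2+\tfrac12\theta^2\bigr)
 =\eta J\bigl(-R_{kk}+\tfrac32\theta^2\bigr).
 \label{eq:tsum}
\end{equation}
At spacelike separation
\(w=(2\pi)^{-1}K_0(\sqrt{-2\Delta u\Delta\lambda})\). As
\(\Delta u\to0\), this is
\(-(4\pi)^{-1}\ln|\Delta u\Delta\lambda|+{\rm const}+o(1)\). The
mass-independent terms cancel in the sum over \(i\). The regulated
correlator of \(\chi\) on the generator is therefore
\begin{equation}
 Z(V_1,V_2)=-\frac1{4\pi}\reg{\ln(\Delta\lambda/\Delta V)}
 =\frac{3\eta}\pi\bigl(\det\bar q^{AB}\bigr)^{-1/2},
 \label{eq:Z}
\end{equation}
where \(\bar q^{AB}\) is the mean of \(q^{AB}\) between \(V_1\) and
\(V_2\). The second equality is the computation of \(\reg s\) with
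\(\bar q^{AB}\) in place of \(q^{AB}\). On the diagonal,
\[
 Z=\frac{3\eta}\pi J,\qquad
 (\partial_1+\partial_2)Z=\frac{3\eta}\pi J\theta,\qquad
 \partial_1\partial_2Z=\reg t .
\]
The last equality is the definition of \(t\), applied to the first form
of \eqref{eq:Z}. The correlator of \(\phi\) is \(Z/\sqrt{J_1J_2}\), so
\[
 J\,T^{\rm vac}_{kk}
 =\partial_1\partial_2Z-\frac\theta2(\partial_1+\partial_2)Z
  +\frac{\theta^2}4Z
 =\reg t-\frac{3\eta}{4\pi}J\theta^2 .
\]
Together with \eqref{eq:tsum} and \eqref{eq:QW}, this proves
\eqref{eq:Tresult}.
\end{proof}

\begin{remark}[An independent check]
The expression \((J_1J_2\det\bar q^{AB})^{-1/2}\) is the square root of
the Van Vleck determinant of the plane wave. Its standard expansion is
\(1+\frac1{12}R_{kk}(\Delta V)^2+\cdots\). Applying
\((3\eta/\pi)\partial_1\partial_2\) gives \(-\eta R_{kk}/2\pi\) again.
This calculation does not use \eqref{eq:Dresult}, so the cancellation of
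the shear in \eqref{eq:tsum} checks the coefficient of \(\sigma^2\) in
\(\cD\).
\end{remark}

\subsection{The canonical-energy flux as a relative entropy}

In four dimensions, with \(\eta=1/(4G)\), the right side of
\eqref{eq:balance} has the density
\[
 \frac V{4G}\Bigl[R_{kk}-\frac32\theta^2+(\sigma^2+\theta^2)\Bigr]
 =\frac V{4G}\Bigl[R_{kk}+\sigma^2-\frac12\theta^2\Bigr].
\]
The total is the off-shell identity of Ref.~\cite{Tung}. The theorem
supplies the decomposition, which geometry alone does not determine. In
particular, the negative expansion square is the sum of a positive
entropy production and a larger negative work term.

\begin{corollary}[Equilibrium Hessian]
\label{cor:Hessian}
Consider a smooth family of horizons through a bifurcate Killing
horizon, with \(\delta\theta=0\) and with \(C_0\) the bifurcation
surface. If \(\eta=1/(4G)\), then
\begin{equation}
 \TU\,\delta^2\cD=\frac\kappa{4\pi G}\int_{\cH_L}
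 V\,\delta\sigma_{AB}\delta\sigma^{AB}\,\dd V\dd A_0 .
 \label{eq:Hessian}
\end{equation}
\end{corollary}

\begin{proof}
Take two variations of \eqref{eq:Dresult} at \(\theta=\sigma=0\) and
\(J=1\).
\end{proof}

The right side of \eqref{eq:Hessian} is the modified canonical-energy
flux of Einstein gravity \cite{HWZ}. It is obtained here without a
gravitational Lagrangian. Equation \eqref{eq:Dresult} extends it to all
amplitudes and to null hypersurfaces with no symmetry.

\section{The equation of state}

Let \(T_{ab}\) be the smooth symmetric stress tensor of the matter, not
including the regulated vacuum. Its boost heat is
\(Q_{\rm matt}=\int_{\cH_L}\kappa V\,T_{kk}\,\dd V\dd A\). In
\eqref{eq:balance}, the heat received by the modes outside the horizon
is \(-Q_{\rm vac}\). The hypothesis that matter supplies this heat
reads
\begin{equation}
 \Delta S_{\rm dyn}=\frac{Q_{\rm matt}-\cW}{\TU}+\cD .
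 \label{eq:matterClausius}
\end{equation}

\begin{theorem}[Equation of state without equilibrium]
\label{thm:Einstein}
Fix a regulator and assume \(\nabla^aT_{ab}=0\). The following are
equivalent.
\begin{enumerate}
 \item Equation \eqref{eq:matterClausius} holds exactly for every
 caustic-free bundle, every choice of \(C_0\), and every \(L\).
 \item For each point and null direction there is a null hypersurface
 with that tangent and with \(C_0\) through that point, on which
 \eqref{eq:matterClausius} holds up to \(o(A_0L^2)\) as the bundle
 shrinks to the point. Here \(A_0\) is the initial area. The expansion
 and shear are unrestricted.
 \item \(T_{kk}+T^{\rm vac}_{kk}=0\) for all null vectors \(k\).
 \item For some constant \(\Lambda\),
 \begin{equation}
  G_{ab}+\Lambda g_{ab}=8\pi G\,T_{ab},\qquad G=\frac1{4\eta}.
  \label{eq:Einstein}
 \end{equation}
\end{enumerate}
\end{theorem}

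\begin{proof}
By Theorem~\ref{thm:main}, the left side of \eqref{eq:matterClausius}
minus its right side is
\[
 -\frac{Q_{\rm vac}+Q_{\rm matt}}{\TU}
 =\int_{\cH_L}V\bigl(\eta R_{kk}-2\pi T_{kk}\bigr)\dd V\dd A .
\]
Hence (4) implies (1), and (1) implies (2). For a shrinking bundle the
integral is \(\frac12A_0L^2(\eta R_{kk}-2\pi T_{kk})+o(A_0L^2)\). Thus
(2) implies (3), by \eqref{eq:Tresult}. Under (3), the symmetric tensor
\(G_{ab}-8\pi GT_{ab}\) vanishes on the null cone, so it is a function
times \(g_{ab}\). Its divergence is zero, and the function is therefore
constant. This is (4).
\end{proof}

\begin{remark}[What is still assumed]
At an equilibrium cut, \(\cW\) and \(\cD\) are \(o(A_0L^2)\), and (2)
reduces to the Clausius hypothesis of Refs.~\cite{Jacobson,Tung}. Their
equation of state is thus a special case. Condition (3) shows what that
hypothesis means: no net null energy crosses any horizon. This is the
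induced-gravity condition that there is no bare Einstein term
\cite{Sakharov}. Some such hypothesis is unavoidable, since
Theorem~\ref{thm:main} holds for every metric.
\end{remark}

\section{The generator-relative functional as an entropy}
\label{sec:SL}

We now use only the physical massless modes, all with weight one.
Theorem~\ref{thm:mode} fixes the entropy of each mode up to a constant.
We require the entropy to be the same function of the physical momentum
for all modes, which gives
\[
 s=\frac16\ln\frac\mu{|p|}.
\]
The cutoff \(\mu\) is the momentum at which a mode ceases to contribute.
Let \(N\) be the number of modes with \(|p|\leq\mu\) per unit area of
\(C_0\), and in this section put \(\eta=N/(6n)\). Integrals over a set
\(\cK\) of labels use the measure \(\dd^np/(2\pi)^n\).

\begin{theorem}[Entropy at fixed mode number]
\label{thm:SL}
On any cut of any caustic-free bundle the following hold.
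\begin{enumerate}
 \item[(a)] The entropy \(\int_\cK s\), maximized over all sets
 \(\cK\), is \(\eta J\). On the maximizing set,
 \(\int_\cK(s-Vs')=\eta J(1-V\theta)\).
 \item[(b)] Maximized over sets containing \(N\) modes per unit
 reference area, it is \(\eta(1+\ln J)\). On the maximizing set
 \(\cK_V\),
 \begin{equation}
  \int_{\cK_V}(s-Vs')=\eta\,(1+\ln J-V\theta).
  \label{eq:SL}
 \end{equation}
 \item[(c)] The modes in \(\cK_V\) produce relative entropy at the rate
 \begin{equation}
  \int_{\cK_V}D'
  =\eta V\Bigl(\frac{\theta^2}n+\frac{2\sigma^2}{n+2}\Bigr).
  \label{eq:DL}
 \end{equation}
 \item[(d)] On a shear-free bundle, \(\cK_V=\cK_0\) for all \(V\), and
 \begin{equation}
  \eta\bigl[\ln J-V\theta\bigr]_0^L
  =\eta\int_0^LVR_{kk}\,\dd V+\int_{\cK_0}D(L).
  \label{eq:Htheorem}
 \end{equation}
 The first term on the right is the heat received by these modes,
 divided by \(\TU\).
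\end{enumerate}
\end{theorem}

\begin{proof}
The function \(s\) decreases with \(|p|\). Among sets of a given
measure, its integral is therefore largest on a ball \(|p|\leq r\).
This ball has measure \(N_r=NJ(r/\mu)^n\). On it, the mean of
\(\ln(r/|p|)\) is \(1/n\), and \(e=p/|p|\) is uniform on the unit
sphere. The means of \(b=B(e,e)\) and of \(b^2\) are
\[
 \frac\theta n
 \qquad\text{and}\qquad
 \frac{\theta^2+2\tr B^2}{n(n+2)}
 =\frac{\theta^2}{n^2}+\frac{2\sigma^2}{n(n+2)} .
\]
Consequently
\[
 \int_{|p|\leq r}s=\frac{N_r}6\Bigl(\frac1n+\ln\frac\mu r\Bigr),
 \qquad
 \int_{|p|\leq r}s'=\frac{N_r\theta}{6n}.
\]
The unconstrained maximum keeps the modes with \(s\geq0\), so \(r=\mu\).
This gives (a). The constraint \(N_r=N\) gives \(r=\mu J^{-1/n}\) and
proves (b). Part (c) follows from \(D'=Vb^2/6\).

If \(\sigma=0\), then \(|p|\) scales as \(J^{-1/n}\), so \(\cK_V\) does
not change. Averaging \eqref{eq:tmassless} gives
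\(2\pi\int_{\cK_0}t=-\eta R_{kk}\). Integration of
\eqref{eq:modeClausius} over \(\cK_0\) proves (d).
\end{proof}

With \(\eta=1/(4G)\), parts (a) and (b) are the two functionals
\eqref{eq:Tung}, including the constant term of \(S_{\rm L}\). They are
entropies of one system, at fixed cutoff and at fixed mode number
respectively. The convex storage potential \(J-1-\ln J\) of
Ref.~\cite{Tung} is the difference between the two maxima, in units of
\(\eta\). The reference measure appears in the balance of \(S_{\rm L}\)
because each reference cell keeps the same number of modes.

By \eqref{eq:Ray}, the derivative of \eqref{eq:SL} exceeds the rate
\eqref{eq:DL} by \(\eta V[R_{kk}+n\sigma^2/(n+2)]\). Under the null
convergence condition, \(S_{\rm L}\) therefore grows at least as fast as
the relative entropy of the retained modes. The shear coefficient in
\eqref{eq:DL} differs from that in \eqref{eq:Dresult}. A sharp cutoff
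on transverse momentum is not Lorentz covariant, and shear moves modes
through it. At an equilibrium cut, however, \eqref{eq:tmassless} gives
the same flux \(-\eta R_{kk}/2\pi\) as before. The relation
\(G=1/(4\eta)\) therefore does not depend on the use of negative
weights.

\subsection{A converging cone in flat space}

Take \(q_{AB}=(1+\theta_0V/n)^2\delta_{AB}\) with \(\theta_0<0\). In
Ref.~\cite{Tung} this example counts against an entropy interpretation,
because the area falls while \(S_{\rm L}\) rises. Here \(\lambda\) is a
M\"obius function, so \(t=0\) and no heat flows. The area falls because
modes are blueshifted through the cutoff. By \eqref{eq:Htheorem}, the
increase of \(S_{\rm L}\) per unit reference area is exactly \(ND(L)\).
The currents on \((0,L)\) are in the affine vacuum, but the contraction
cannot be stopped without exciting them. The increase of \(S_{\rm L}\)
is the least relative entropy that stopping it leaves on the horizon.

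\section{Discussion}

The results have three levels of dependence on the ultraviolet theory.
The first needs no regulator. Every Hadamard state has the limit
\eqref{eq:W} along a finite generator segment. Each mode of that limit
is exactly thermal and obeys the Clausius identity
\eqref{eq:modeClausius}, with a relative entropy as remainder.

The second level is the sum over modes. Every Pauli--Villars regulator
gives the HWZ entropy, the production \eqref{eq:Dresult}, and the flux
\eqref{eq:Tresult}. The regulator enters only through the common factor
\(\eta\). This sum contains negative weights, so the positivity of
\(\cD\) is a result of the computation. With positive weights and a
fixed number of modes, the entropy is \(S_{\rm L}\), and the whole of
its focusing term is relative entropy.

The third level is dynamical. The Einstein equation holds exactly when
conserved matter supplies the heat. This equivalence requires no
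equilibrium cut, and all quantities in it other than the matter heat are
computed from the field.

The limits of the analysis are as follows. The field is free, scalar,
and minimally coupled, and the segment must end before a caustic.
Theorem~\ref{thm:limit} controls correlation functions, while entropies
are defined in the limit theory. The limit discards terms of lower
order in the cutoff, among them those expected to induce
higher-curvature couplings. Within these limits, the temperature, the
entropy, and the entropy production of a finite causal horizon are
derived, and no restriction is placed on its expansion or shear.

\begin{thebibliography}{99}
\small
\bibitem{Jacobson} T.~Jacobson, Phys. Rev. Lett. \textbf{75}, 1260 (1995).
\bibitem{Tung} R.-S.~Tung, ``Dynamical entropy on local causal horizons:
the Einstein equation of state and canonical-energy flux,''
arXiv:2611.11006.
\bibitem{HWZ} S.~Hollands, R.~M.~Wald, and V.~G.~Zhang,
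Phys. Rev. D \textbf{110}, 024070 (2024).
\bibitem{VisserYan} M.~R.~Visser and Z.~Yan, JHEP \textbf{10}, 029 (2024).
\bibitem{CFL} L.~Ciambelli, L.~Freidel, and R.~G.~Leigh,
JHEP \textbf{01}, 166 (2024).
\bibitem{SST} V.~R.~Shajiee, M.~M.~Sheikh-Jabbari, and V.~Taghiloo,
arXiv:2607.14289; arXiv:2611.21730.
\bibitem{Koivisto} T.~S.~Koivisto, ``Dynamical black hole entropy in
Einstein gravity,'' arXiv:2612.43426.
\bibitem{DorauMuch} P.~Dorau and A.~Much, ``From quantum relative entropy
to the semiclassical Einstein equations,'' arXiv:2510.24491.
\bibitem{MohanThorlacius} V.~Mohan and L.~Thorlacius, arXiv:2606.10924.
\bibitem{Basso} M.~L.~W.~Basso, arXiv:2611.33384.
\bibitem{KayWald} B.~S.~Kay and R.~M.~Wald, Phys. Rep. \textbf{207}, 49 (1991).
\bibitem{MP} V.~Moretti and N.~Pinamonti,
Commun. Math. Phys. \textbf{309}, 295 (2012).
\bibitem{KPV} F.~Kurpicz, N.~Pinamonti, and R.~Verch,
Lett. Math. Phys. \textbf{111}, 110 (2021).
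\bibitem{EGJ} C.~Eling, R.~Guedens, and T.~Jacobson,
Phys. Rev. Lett. \textbf{96}, 121301 (2006).
\bibitem{ChircoLiberati} G.~Chirco and S.~Liberati,
Phys. Rev. D \textbf{81}, 024016 (2010).
\bibitem{CEL} G.~Chirco, C.~Eling, and S.~Liberati, ``The universal
viscosity to entropy density ratio from entanglement,'' arXiv:1005.0475.
\bibitem{LVR} N.~Lashkari and M.~Van Raamsdonk, JHEP \textbf{04}, 153 (2016).
\bibitem{HollandsIshibashi} S.~Hollands and A.~Ishibashi,
Class. Quantum Grav. \textbf{36}, 195001 (2019).
\bibitem{Penrose} R.~Penrose, in \emph{Differential Geometry and
Relativity}, eds. M.~Cahen and M.~Flato (Reidel, 1976), p.~271.
\bibitem{Gibbons} G.~W.~Gibbons, Commun. Math. Phys. \textbf{45}, 191 (1975).
\bibitem{HollowoodShore} T.~J.~Hollowood and G.~M.~Shore,
JHEP \textbf{12}, 091 (2008).
\bibitem{WallGSL} A.~C.~Wall, Phys. Rev. D \textbf{85}, 104049 (2012).
\bibitem{Hollands} S.~Hollands, ``Relative entropy for coherent states in
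chiral CFT,'' arXiv:1903.07508.
\bibitem{Panebianco} L.~Panebianco, ``A formula for the relative entropy
in chiral CFT,'' arXiv:1911.10136.
\bibitem{Sakharov} A.~D.~Sakharov, Sov. Phys. Dokl. \textbf{12}, 1040 (1968).
\bibitem{SusskindUglum} L.~Susskind and J.~Uglum,
Phys. Rev. D \textbf{50}, 2700 (1994).
\bibitem{JacobsonInduced} T.~Jacobson, arXiv:gr-qc/9404039.
\bibitem{CallanWilczek} C.~Callan and F.~Wilczek,
Phys. Lett. B \textbf{333}, 55 (1994).
\bibitem{DLM} J.-G.~Demers, R.~Lafrance, and R.~C.~Myers,
Phys. Rev. D \textbf{52}, 2245 (1995).
\bibitem{JacobsonVacuum} T.~Jacobson, ``Gravitation and vacuum
entanglement entropy,'' arXiv:1204.6349.
\bibitem{Casini} H.~Casini, Class. Quantum Grav. \textbf{25}, 205021 (2008).
\bibitem{Radzikowski} M.~J.~Radzikowski,
Commun. Math. Phys. \textbf{179}, 529 (1996).
\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann,
J. Math. Phys. \textbf{16}, 985 (1975).
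\bibitem{Takesaki} M.~Takesaki, J. Funct. Anal. \textbf{9}, 306 (1972).
\bibitem{WallAnt} A.~C.~Wall, Phys. Rev. Lett. \textbf{118}, 151601 (2017).
\bibitem{BCS} R.~Bousso, V.~Chandrasekaran, and A.~Shahbazi-Moghaddam,
Phys. Rev. D \textbf{101}, 046001 (2020).
\bibitem{HLW} C.~Holzhey, F.~Larsen, and F.~Wilczek,
Nucl. Phys. B \textbf{424}, 443 (1994).
\bibitem{WallConformal} A.~C.~Wall, Phys. Rev. D \textbf{85}, 024015 (2012).
\end{thebibliography}

\end{document}
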